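\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tb}{tb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Tight small Seifert manifolds with $e_0=-2$]{A short proof of Tosun's classification on small Seifert fibered manifolds with $e_0=-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tosun's classification of tight contact structures on the manifolds $M(-2;r_1,r_2,r_3)$ covered by his main theorem. All cases follow from one normal form and one inequality between fractions.
\end{abstract}

\maketitle

\section{Introduction}

A Seifert fibered manifold over $S^2$ with three singular fibers is called \emph{small}. It can be obtained by $e_0$--surgery on an unknot and $-\frac1{r_i}$--surgery on three of its meridians, where $e_0\in\Z$ and $r_i\in\Q\cap(0,1)$, and it is then written $M(e_0;r_1,r_2,r_3)$. For $e_0\neq-1,-2$ its tight contact structures were classified by Wu \cite{W} and by Ghiggini, Lisca and Stipsicz \cite{GLS}. For $e_0=-2$, Ghiggini \cite{Gh} treated the $L$--spaces, and Tosun \cite{T} showed that the same answer holds on a much larger family. Cavallo and Matkovi\v{c} \cite{CM1,CM2} have since classified the structures of negative maximal twisting on all Seifert fibered spaces over $S^2$. The aim of this note is to reach Tosun's theorem by a short and direct route.

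Expand
\[
-\frac1{r_i}=[a^i_0,\dots,a^i_{n_i}]
=a^i_0-\cfrac1{a^i_1-\cfrac1{\ddots-\cfrac1{a^i_{n_i}}}},\qquad a^i_j\leq-2,
\]
and put $T(r_i)=\prod_j|a^i_j+1|$. Let $\mathbb L$ be the framed link made of a $(-2)$--framed unknot and three chains of unknots attached to it, the $i$th chain having framings $a^i_0,\dots,a^i_{n_i}$. Surgery on $\mathbb L$ gives $M(-2;r_1,r_2,r_3)$.

\begin{theorem}\label{main}
Put $R=r_1+r_2+r_3$, and assume one of the following:
\begin{enumerate}
\item $R\geq\frac94$;
\item $R<2$;
\item $R\neq2$ and $r_i=\frac{k_i}{k_i+1}$ for positive integers $k_1,k_2,k_3$.
\end{enumerate}
Then, up to isotopy, there are exactly $T(r_1)T(r_2)T(r_3)$ tight contact structures on $M(-2;r_1,r_2,r_3)$. They are all Stein fillable, and they are the Legendrian surgeries on the Legendrian realizations of $\mathbb L$.
\end{theorem}

This is \cite[Theorem 1.1]{T} with a wider third case. Tosun's third case is $(k_1,k_2,k_3)=(1,2,k)$ with $k\geq6$, where $R\geq\frac{85}{42}>2$.

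Here is the argument. Let $-q$ be the maximal twisting number of a tight structure. Away from the singular fibers we make the structure tangent to the fibration. A degree count shows that the three boundary tori have slopes $-p_i/q$ with $p_1+p_2+p_3=2q+1$. If $q\geq2$, maximality forces
\[
\frac{p_i-1}{q-1}\leq r_i<\frac{p_i}q<1 .
\]
Summing over $i$ gives $2\leq R<\frac94$, and in the third case it gives $R=2$. So $q=1$, and only three solid tori remain to be counted.

The ingredients have a history. The normal form of Lemma~\ref{normal} is due to Giroux \cite{Gi01} for circle bundles and to Massot \cite{M} for Seifert manifolds. The constraints in Lemmas~\ref{model}(1) and~\ref{gap} are those of Ghiggini \cite[Section 2]{Gh} and Massot \cite{M}. Ghiggini also noticed that $q\geq2$ implies $q\geq4$, and he compared $r_i$ with $\frac{p_i-2}{q-2}$ in his treatment of $L$--spaces \cite[Proposition 5.1]{Gh}. That $q=1$ when $R<2$ is also a case of \cite[Theorem 1.2]{CM1}. The final count is the one in \cite{W,Gh,T}. None of these results is assumed below.

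What we add is a simplification: the single fraction $\frac{p_i-1}{q-1}$ settles all three cases, and the normal form supplies both the slopes and the uniqueness of the structure away from the singular fibers. This replaces the successive bypass attachments and the case analysis of \cite{T}. It also avoids the edge rounding and the separate uniqueness argument of \cite{Gh}, and the Farey sequences and Heegaard Floer homology of \cite{CM1,CM2}. The results we quote are listed in Section~\ref{prelim}, and the proof in \cite{T} relies on them too.

\begin{remark}
A second theorem \cite[Theorem 1.2]{T} concerns a family on which the count is different. We recover its upper bound in Remark~\ref{second}, but we do not reprove its lower bound or its statements on fillability.
\end{remark}

\section{Preliminaries}\label{prelim}

Contact structures are positive and cooriented, and $M=M(-2;r_1,r_2,r_3)$ throughout. We use the language of convex surfaces and write $\Gamma_S$ for the dividing set of $S$. The annuli we need have \emph{standard collars}: near each boundary component they are ruled by parallel Legendrian circles of negative twisting, as in the standard neighborhood of a Legendrian knot.

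\begin{theorem}[Convex surfaces \cite{Gi91}, {\cite[Section 3]{H}}]\label{convex}
Let $S$ be a torus, or an annulus with standard collars, in a tight contact manifold.
\begin{enumerate}
\item A small isotopy, fixed near $\partial S$, makes $S$ convex. No component of $\Gamma_S$ then bounds a disk in $S$.
\item Let $S$ be convex and let $C\subset S$ be a simple closed curve transverse to $\Gamma_S$. If every component of $S\setminus C$ meets $\Gamma_S$, then an isotopy of $S$ makes $C$ Legendrian, with twisting $-\frac12\#(C\cap\Gamma_S)$ relative to $S$.
\item Let $S$ be convex for two contact structures that agree near $\partial S$. If their dividing sets, with the signs of the complementary regions, are isotopic relative to $\partial S$, then an isotopy supported near $S$ and away from $\partial S$ makes the two structures agree near $S$.
\end{enumerate}
\end{theorem}

On the boundary of a solid torus we measure slopes in a positively oriented basis of $H_1$, the class $(a,b)$ having slope $b/a$.

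\begin{theorem}[Solid tori {\cite[Proposition 4.16, Theorem 2.3]{H}, \cite{Gi00}}]\label{solid}
Let $V$ be a solid torus whose meridian has slope $m$. Consider tight structures on $V$ for which $\partial V$ is convex with dividing slope $s$.
\begin{enumerate}
\item We have $s\neq m$. Travel along $\R\cup\{\infty\}$ in the decreasing direction from $m$, excluded, to $s$, included. Every slope in $\Q\cup\{\infty\}$ met on the way is the slope of a convex torus in $V$ which is parallel to $\partial V$ and has two dividing curves.
\item Suppose that $\partial V$ has two dividing curves, that $m=0$, and that $s=[b_0,\dots,b_l]$ with $b_0,\dots,b_{l-1}\leq-2$ and $b_l\leq-1$. For a fixed characteristic foliation on $\partial V$ there are $|(b_0+1)\cdots(b_{l-1}+1)b_l|$ tight structures, up to isotopy relative to $\partial V$.
\end{enumerate}
\end{theorem}

Allowing $b_l=-1$ is harmless, since the identity $[\dots,b,-1]=[\dots,b+1]$ leaves the product unchanged.

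A knot in $M$ is \emph{vertical} if it is isotopic to a regular fiber. The twisting of a vertical Legendrian knot is measured against the framing of the fibration, carried along such an isotopy.

\begin{theorem}[Wu \cite{W}]\label{wu}
A tight contact structure on a small Seifert fibered manifold with $e_0\leq-2$ has no vertical Legendrian knot of twisting $0$.
\end{theorem}

By stabilization, positive twisting is excluded as well. So each tight structure $\xi$ on $M$ has a \emph{maximal twisting number} $t(\xi)\leq-1$, the largest twisting of a vertical Legendrian knot. Theorem~\ref{wu} holds for all $r_i$ and gives no further information on $t(\xi)$. Determining $t(\xi)$ is the real content of Theorem~\ref{main}.

\begin{theorem}[Stein fillings \cite{Go}, {\cite[Theorem 1.2]{LM}}]\label{stein}
Let $X$ be obtained from $B^4$ by attaching $2$--handles along an oriented Legendrian link with framings $\tb-1$. Then $X$ has a Stein structure whose first Chern class evaluates on each handle as the rotation number of its attaching circle. The induced contact structure on $\partial X$ is tight. Stein structures on $X$ with different first Chern classes induce non-isotopic contact structures.
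\end{theorem}

\section{Proof of Theorem~\ref{main}}

\subsection{Framing}
Let $\Sigma\subset\R^2$ be a pair of pants with inner boundary circles $c_1,c_2$, oriented counterclockwise, and outer boundary circle $c_3$, oriented clockwise. We use coordinates $(x,y,z)$ on $\Sigma\times S^1$, where $S^1=\R/\Z$, and write $f$ for the class of the fiber. On the torus $T_i=c_i\times S^1$ we use the basis $(h_i,f)$, where
\[
h_1=[c_1],\qquad h_2=[c_2],\qquad h_3=[c_3]+2f .
\]
Thus $h_1+h_2+h_3=2f$ in $H_1(\Sigma\times S^1)$. The surgery description of $M$ becomes
\[
M=(\Sigma\times S^1)\cup V_1\cup V_2\cup V_3,
\]
where $V_i$ is a solid torus with oriented boundary $T_i$ and with meridian of slope $-r_i$.

\subsection{Normal form}
The contact structures on $\Sigma\times S^1$ that are tangent to the fibers are exactly the structures
\[
\eta_\theta=\ker(\cos\theta\,dx-\sin\theta\,dy),\qquad
\theta\colon\Sigma\times S^1\to\R/2\pi\Z,\quad\partial_z\theta>0 .
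\]
If $\theta$ has degree $q$ on $f$, the fibers have twisting $-q$. Let $c\subset\Sigma$ be an embedded curve with arc length $u$ and tangent angle $\psi$. The contact form restricts to $\cos(\theta+\psi)\,du$ on $c\times S^1$. This surface is therefore convex, with dividing set
\begin{equation}\label{divide}
\{\theta+\psi\in\pi\Z\}.
\end{equation}

\begin{lemma}\label{model}
Let $\theta$ have degree $q$ on $f$.
\begin{enumerate}
\item There are integers $p_1,p_2,p_3$ such that $T_i$ has $2\gcd(p_i,q)$ dividing curves of slope $-p_i/q$, and
\begin{equation}\label{sum}
p_1+p_2+p_3=2q+1 .
\end{equation}
\item The numbers $q,p_1,p_2$ determine $\eta_\theta$ up to an isotopy of $\Sigma\times S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $T_i$ the map $\theta+\psi$ has degree $q$ on $f$. Let $p_i$ be its degree on $h_i$. The description of the dividing curves follows from \eqref{divide}. In the sum $p_1+p_2+p_3$, the map $\theta$ contributes $2q$ because $h_1+h_2+h_3=2f$, and the tangent angles contribute $1+1-1$.

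(2) The degrees of $\theta$ on the basis $f,h_1,h_2$ of $H_1(\Sigma\times S^1)$ are $q,p_1-1,p_2-1$, so they fix its homotopy class. Choose in this class a map $\theta_0=2\pi qz+\phi(x,y)$. Then $\theta=\theta_0+2\pi qg$ for a real function $g$ with $1+\partial_zg>0$. The maps $(x,y,z)\mapsto(x,y,z+\tau g)$, $0\leq\tau\leq1$, form an isotopy that carries $\eta_\theta$ to $\eta_{\theta_0}$.
\end{proof}

\begin{lemma}\label{normal}
A tight structure $\xi$ on $M$ with $t(\xi)=-q$ is isotopic to one whose restriction to $\Sigma\times S^1$ is some $\eta_\theta$ with $\theta$ of degree $q$ on $f$.
\end{lemma}

\begin{proof}
After an isotopy, a fiber over the interior of $\Sigma$ is Legendrian with twisting $-q$. By the Legendrian neighborhood theorem we may assume that $\xi=\eta_{2\pi qz}$ over a neighborhood of a closed disk $D\subset\operatorname{int}\Sigma$. Attach two disjoint arcs $\gamma_1,\gamma_2$ to $D$ so that $\Sigma$ is a regular neighborhood of $K=D\cup\gamma_1\cup\gamma_2$. The annuli $A_j=\gamma_j\times S^1$ have standard collars, and by Theorem~\ref{convex}(1) we may assume that they are convex. The dividing set $\Gamma_{A_j}$ has $2q$ endpoints on each boundary circle.

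Let $k\leq2q$ be the number of arcs of $\Gamma_{A_j}$ that join the two boundary circles. Some core circle of $A_j$ meets $\Gamma_{A_j}$ transversely in just $k$ points, and both of its sides meet $\Gamma_{A_j}$. By Theorem~\ref{convex}(2) there is a vertical Legendrian knot of twisting $-k/2$, so $k=2q$ by maximality. A closed dividing curve would now bound a disk. Hence $\Gamma_{A_j}$ consists of $2q$ arcs running across $A_j$.

Up to isotopy relative to the boundary, two such systems of arcs differ by sliding the endpoints on one boundary circle through some number of places. This number is even when the two systems induce the same signs along $\partial A_j$. Now consider $\theta=2\pi qz+\phi(x,y)$, with $\phi=0$ near $D$. By \eqref{divide}, adding a full turn to $\phi$ along $\gamma_j$ slides the endpoints through two places. We can therefore choose $\phi$ so that $\eta_\theta$ and $\xi$ have isotopic dividing sets on both annuli. By Theorem~\ref{convex}(3), after an isotopy $\xi=\eta_\theta$ near $K\times S^1$.

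Finally, shrink $\Sigma$ into a small neighborhood of $K$, multiply this isotopy by the identity of $S^1$, and extend it to $M$. The pullback of $\xi$ is tangent to all fibers of $\Sigma\times S^1$, and they have twisting $-q$.
\end{proof}

\subsection{The maximal twisting number}
Let $\xi$ be tight with $t(\xi)=-q$. Put it in the form of Lemma~\ref{normal}, and let $p_1,p_2,p_3$ be given by Lemma~\ref{model}.

\begin{lemma}\label{gap}
We have $r_i<p_i/q$, and the interval $(r_i,p_i/q]$ contains no fraction whose denominator is positive and less than $q$.
\end{lemma}

\begin{proof}
Consider a convex torus in $V_i$, parallel to $T_i$, with two dividing curves of slope $-b/a$ in lowest terms, $a\geq0$. By Theorem~\ref{convex}(2) it yields a vertical Legendrian knot of twisting $-a$, so $a\geq q$. In particular the slope $\infty$ does not occur. Theorem~\ref{solid}(1) then shows that $-p_i/q<-r_i$, and that every rational slope in $[-p_i/q,-r_i)$ does occur.
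\end{proof}

\begin{lemma}\label{key}
Under any of the hypotheses of Theorem~\ref{main} we have $q=1$ and $p_1=p_2=p_3=1$.
\end{lemma}

\begin{proof}
Suppose $q\geq2$. By Lemma~\ref{gap}, neither $1$ nor $\frac{p_i-1}{q-1}$ lies in $(r_i,p_i/q]$. Since $r_i<1$, the first fact gives $p_i<q$. Hence $\frac{p_i-1}{q-1}<\frac{p_i}q$, and the second fact gives
\begin{equation}\label{squeeze}
\frac{p_i-1}{q-1}\leq r_i<\frac{p_i}q<1 .
\end{equation}
Summing over $i$ and using \eqref{sum}, we obtain
\[
2\leq R<2+\frac1q,\qquad 2q+1\leq3(q-1).
\]
So $q\geq4$ and $2\leq R<\frac94$. This contradicts hypotheses (1) and (2).

If $r_i=\frac{k_i}{k_i+1}$, then $r_i<p_i/q$ says that $k_iq+1\leq(k_i+1)p_i$. This rearranges to $r_i\leq\frac{p_i-1}{q-1}$, so the first inequality in \eqref{squeeze} is an equality. If this holds for all $i$, then $R=2$, which contradicts hypothesis (3).

Therefore $q=1$. The integers $p_i>r_i$ are positive and have sum $3$, so they all equal $1$.
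\end{proof}

\subsection{Upper bound}
By Lemmas~\ref{normal}, \ref{key} and~\ref{model}(2), every tight structure on $M$ is isotopic to one that restricts to $\eta_{2\pi z}$ on $\Sigma\times S^1$. Here we use that an isotopy of $\Sigma\times S^1$ extends to $M$. Each $V_i$ then has a fixed characteristic foliation on its boundary, with two dividing curves of slope $-1$. It remains to count the tight structures on $V_i$.

Drop the index $i$, so that $-1/r=[a_0,\dots,a_n]$. The map $g_a(s)=a-1/s$ is the action on slopes of the matrix
$\bigl(\begin{smallmatrix}0&1\\-1&a\end{smallmatrix}\bigr)\in SL_2(\Z)$. Apply $g_{a_0},g_{a_1},\dots,g_{a_n}$ in turn. The meridional slope and the dividing slope become
\begin{gather*}
-r=\frac1{[a_0,\dots,a_n]}\mapsto\frac1{[a_1,\dots,a_n]}\mapsto\dots\mapsto\frac1{a_n}\mapsto0,\\
-1\mapsto a_0+1\mapsto[a_1,a_0+1]\mapsto\dots\mapsto[a_n,\dots,a_1,a_0+1].
\end{gather*}
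By Theorem~\ref{solid}(2), the solid torus has $|(a_n+1)\cdots(a_0+1)|=T(r)$ tight structures relative to its boundary. So $M$ has at most $T(r_1)T(r_2)T(r_3)$ tight structures up to isotopy.

\subsection{Lower bound}
Orient $\mathbb L$ and draw it as a Legendrian link of unknots with $\tb=-1$. Stabilize each component of framing $a$ exactly $|a|-2$ times, so that $a=\tb-1$. Its rotation number can be given any of the $|a+1|$ values $a+2,a+4,\dots,-a-2$. The central unknot contributes one value, so there are $T(r_1)T(r_2)T(r_3)$ choices in all.

By Theorem~\ref{stein} these choices give Stein structures with pairwise different first Chern classes on the $4$--manifold defined by $\mathbb L$, and hence pairwise non-isotopic tight structures on $M$. Their number equals the upper bound, so every tight structure is isotopic to one of them. This proves Theorem~\ref{main}. \qed

\begin{remark}\label{second}
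The same lemmas give the upper bound in \cite[Theorem 1.2]{T}. Take $(r_1,r_2,r_3)=(\frac12,\frac23,\frac{5n+1}{6n+1})$ with $n\geq1$. If $q\geq2$, the proof of Lemma~\ref{key} shows that $\frac{p_i-1}{q-1}=r_i$ for $i=1,2$. Together with \eqref{sum} and the case $q=1$, this gives
\[
(q;p_1,p_2,p_3)=(6k+1;\,3k+1,\,4k+1,\,5k+1)
\]
for some $k\geq0$, and $r_3<p_3/q$ means $k<n$. On $T_1$ and $T_2$ there are two dividing curves, each meeting the meridian once, so $V_1$ and $V_2$ have one tight structure each. On $T_3$ there are two dividing curves, of slope $k-n$ in the basis formed by the meridian $(6n+1,-5n-1)$ and the longitude $(6,-5)$. So $V_3$ has $n-k$ tight structures. By Lemma~\ref{model}(2), $M$ has at most $\sum_{k=0}^{n-1}(n-k)=\frac{n(n+1)}2$.
\end{remark}

\end{document}
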